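\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\chi_h}
\newcommand{\Sig}{\Sigma}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title[One basic class and prescribed topology]{Symplectic $4$-manifolds with
one basic class and prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symplectic $4$-manifolds with (up to sign) one basic class in every
simply connected homeomorphism type, spin or not, with $\ch\ge2$, $c_1^2>0$ and
$\ch-3\le c_1^2<8\ch$, and further to within a bounded distance of the line
$c_1^2=9\ch$. For any finitely presented fundamental group, we fill the region
between the half-Noether line and $c_1^2=9\ch$ up to strips of bounded width.
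\end{abstract}

\maketitle

\section{Introduction}

For a closed oriented $4$-manifold with Euler characteristic $e$ and signature
$\sigma$, put $\ch=(e+\sigma)/4$ and $c_1^2=2e+3\sigma=8\ch+\sigma$. A minimal
surface of general type satisfies $2\ch-6\le c_1^2\le9\ch$, and when $b^+>1$ it
has one Seiberg--Witten basic class up to sign \cite{W}. Symplectic manifolds
with one basic class occur further down. Fintushel, Park and Stern \cite{FPS}
found simply connected ones at all lattice points with
$0<\ch-3\le c_1^2\le\frac52\ch-2$. Further examples below the Noether line
appear in \cite{Sa,MNU}. Below the half-Noether line $c_1^2=\ch-3$ there are
examples with $\ch-c_1^2-2$ basic classes up to sign, and this is expected to be
the least possible number \cite{FScan,St}.

These results concern lattice points. A simply connected homeomorphism type is
determined by a lattice point together with the parity of the intersection form
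\cite{Fr}, and by Rokhlin's theorem an even form requires
$c_1^2\equiv8\ch\pmod{16}$. Complex surfaces occupy much of the region above the
Noether line \cite{Pe,Ch,RU}, but simply connected spin surfaces of general type
with $c_1^2<3(\ch-5)$ lie on just two lines \cite{PPX}. The realization theorems
for minimal symplectic manifolds of negative signature \cite{PS,ABBKP,AP} do not
prescribe the number of basic classes. We prove the following.

\begin{thm}\label{T}
There is a constant $N$ with the following property. Let $x\ge2$ and $c\ge1$ be
integers such that $c<8x$ or $c\le9x-N$. Then there is a simply connected,
nonspin, minimal symplectic $4$-manifold with $\ch=x$, $c_1^2=c$, and exactly
\[ \max\{1,\ x-c-2\} \]
basic classes up to sign. If $c\equiv8x\pmod{16}$, there is also a spin one.
\end{thm}

In this range, then, every homeomorphism type with $c\ge x-3$ contains a
symplectic manifold with one basic class. In particular there are spin examples
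on the half-Noether line itself, at every point that Rokhlin's theorem allows.
The first, with $(x,c)=(11,8)$, is homeomorphic to $5K3\,\#\,6(S^2\times S^2)$.
The condition $c\ge x-3$ is conjectured to be necessary \cite{FPS,MMP}, and
Feehan and Leness \cite{FL} have deduced its necessity from a gluing hypothesis
for $\mathrm{SO}(3)$ monopoles. We do not use that result.

Simple connectivity can be dropped at a bounded cost.

\begin{thm}\label{TG}
For each finitely presented group $G$ there is a constant $N_G>0$ such that
every pair of integers $(x,c)$ with $x+N_G\le c\le9x-N_G$ is $(\ch,c_1^2)$ of a
minimal symplectic $4$-manifold with fundamental group $G$ and (up to sign) one
basic class.
\end{thm}

There are three constructions, for the ranges $c\le4x-8$, \ $4x-7\le c<8x$, and
$c\ge8x$. The first uses a $2$-torsion section of an elliptic surface to make a
rational blowdown spin. In the other two, the basic classes are controlled by
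Lagrangian tori.

We first recall the operations that will be used. Under a symplectic sum
\cite{G} along surfaces of genus $g\ge1$ and square $0$, signatures add, and
$\ch$ becomes $\ch(X_1)+\ch(X_2)+g-1$. Any orientation-preserving identification
of the surfaces and any framings are allowed. Symplectic surfaces which meet the
two gluing surfaces positively and transversely, in equally many points, can be
joined. A sum of spin manifolds is spin for a suitable framing. By Usher
\cite{U}, the sum is minimal if neither summand is an $S^2$-bundle with the
gluing surface as a section, and neither contains a symplectic $(-1)$-sphere
disjoint from that surface.

Let $C_p$ be the linear plumbing of spheres $S_0,\dots,S_{p-2}$ with squares
$-(p+2),-2,\dots,-2$. Its boundary is a lens space whose fundamental group
$\Z_{p^2}$ is generated by a meridian of $S_0$. Rational blowdown replaces $C_p$
by a rational ball whose fundamental group is the quotient $\Z_p$. It preserves
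$\ch$ and raises $c_1^2$ by $p-1$. The result is symplectic if the spheres are
symplectic and meet positively and transversely \cite{Sym}.

\begin{thm}[\cite{FSrat}; see {\cite[Theorem 1.2]{FPS}}]\label{taut}
Let $Y\supset C_p$ be simply connected with $b^+>1$. Assume that each basic
class $k$ of $Y$ has $|k\cdot S_0|\le p$ and $k\cdot S_i=0$ for $i>0$. Then the
basic classes of the rational blowdown correspond bijectively to those $k$ with
$|k\cdot S_0|=p$, and corresponding classes agree on $Y\setminus C_p$.
\end{thm}

\section{Elliptic surfaces and linear tori}

Let $E(m)$ be the simply connected elliptic surface with a section and $\ch=m$,
and let $E(m)^\circ$ be the exterior of a regular fiber $F$. It is simply
connected, with boundary $F\times S^1=T^3$. A primitive class $\gamma\in H_1(F)$
gives a rim torus $R_\gamma=\gamma\times S^1$. We use the model
\[ y^2=z^3+z^2+t^{4m}z \]
of $E(m)$, whose discriminant is $16t^{8m}(1-4t^{4m})$. Its singular fibers are
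$4m$ nodal fibers and one cycle of $(-2)$-curves $\Theta_0,\dots,\Theta_{8m-1}$,
numbered so that the zero section $O$ meets $\Theta_0$. Put
$w=\Theta_0+\Theta_2+\dots+\Theta_{8m-2}$.

\begin{lem}\label{w}
There is a primitive class $\beta\in H_1(F)$ such that $w=F+R_\beta$ in
$H_2(E(m)^\circ;\Z_2)$.
\end{lem}

\begin{proof}
The section $O'=\{y=z=0\}$ has order $2$, and hence height $0$. If it meets
$\Theta_j$, the height formula \cite{Sh} reads
$0=2m+2\,O\cdot O'-j(8m-j)/(8m)$. Thus $j=4m$ and $O\cdot O'=0$. It follows that
\[ D=2O'-2O-2mF+\sum_i\min(i,8m-i)\,\Theta_i \]
is orthogonal to $O$, $O'$ and every $\Theta_i$. So $D^2=0$, and $D$ is
orthogonal to the class $O+mF$ of positive square. The Hodge index theorem gives
$D=0$. Modulo $2$ this says that the odd-numbered $\Theta_i$ sum to zero, that
is, $w=F$ in $H_2(E(m);\Z_2)$.

The kernel of $H_2(E(m)^\circ;\Z_2)\to H_2(E(m);\Z_2)$ consists of $0$ and the
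classes $R_\beta$. The Lefschetz thimble of the node $\Theta_0\cap\Theta_1$ is a
proper disk in $E(m)^\circ$ which meets $w$ once and misses a general fiber.
Hence $w\ne F$ in $H_2(E(m)^\circ;\Z_2)$.
\end{proof}

Form the symplectic sum
\[ E(m+1)=E(m)^\circ\cup(T^3\times I)\cup E(1)^\circ, \]
joining $O$ to an exceptional curve of $E(1)$ to get a symplectic sphere $S$ of
square $-(m+1)$. Fix a primitive class $\gamma\in H_1(F)$. On the neck take
coordinates $(u,v,\theta)\in(\R/\Z)^3$ and $\rho\in I$ in which $F$ is the
$(u,v)$-torus, the $v$-circle is $\gamma$, the symplectic form is (after
scaling) $du\wedge dv+d\rho\wedge d\theta$, and $S=\{u=v=0\}$. For an integer
$q\ge0$, each level of the neck contains the linear torus
\[ T(q)=\{u=q\theta+\tfrac12\}, \]
in the class $qF\pm R_\gamma$. If $q>0$, it is symplectic and meets $S$
positively and transversely in $q$ points. If $q=0$, it is Lagrangian and misses
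$S$.

Both sides of a level are simply connected, so each loop in the level lies on a
sphere which meets the tori in that level as the loop does. Hence
\begin{equation}\label{split}
\text{$H_2(T^3)$ is a direct summand of the second homology of the $4$-manifold.}
\end{equation}
In particular the tori $T(0)$ are essential. Finitely many of them can therefore
be made symplectic by a small change of the form \cite[Lemma 1.6]{G}.

Given $q_1,\dots,q_r\in\{0,\dots,9\}$, place tori $T_i=T(q_i)$ at successive
levels, with $T_1$ nearest to $E(m)^\circ$. Let $Y$ be the sum of $E(m+1)$ with
one copy of $E(1)$ along each $T_i$. It is simply connected and symplectic, with
$\ch(Y)=m+r+1$ and $c_1^2(Y)=0$. Statement \eqref{split} holds for the remaining
levels in $Y$, for the same reason. In $Y$ we write $F$ and $R_\gamma$ for the
tori in $\partial E(m)^\circ$. We write $T_i$ for a translate of $T_i$ to a
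nearby level; the translates on the two sides are homologous. So $T_i=T_{i+1}$
in homology if $q_i=q_{i+1}$. (Sums along tori of different slopes were used in
\cite{MT}.)

\begin{lem}\label{swY}
$\SW_Y=\pm(e^F-e^{-F})^{m-1}\prod_{i=1}^r(e^{T_i}-e^{-T_i})$.
\end{lem}

\begin{proof}
The first factor is the invariant of $E(m+1)$. Suppose that $T$ is a regular
fiber of a cusp neighborhood, with simply connected complement, in a manifold
with $b^+>1$. Then summing with $E(1)$ along $T$ multiplies the invariant by
$e^T-e^{-T}$ (\cite[\S2]{FSknot}; see also \cite{T2}). Perform the sums in the
order $T_1,\dots,T_r$. When $T_i$ is reached, its level bounds a copy of
$E(1)^\circ$ which misses $F$ and the earlier tori. Every orientation-preserving
diffeomorphism of $\partial E(1)^\circ$ extends over $E(1)^\circ$
\cite[\S8.3]{GS}. So $T_i$ is a fiber of an elliptic fibration on this copy with
a cusp fiber, and the formula applies.
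\end{proof}

\section{Construction 1}

Let $x\ge2$ and $1\le c\le4x-8$. Put
\[ m=\lceil c/8\rceil,\qquad r=x-m-1,\qquad n=c+2-m. \]
Since $c+8m\le2c+7\le8x-9\le9x-11$, we have $0<n\le9r$. Write
$n=q_1+\dots+q_r$, where the $q_i\in\{0,\dots,9\}$ differ from one another by at
most $1$ and equal terms are consecutive. The number of zero terms is
\[ \ell=\max(0,r-n)=\max(0,x-c-3). \]
Form $Y$ from this sequence. Then $\ch(Y)=x$.

Since $E(1)$ has nine disjoint sections of square $-1$, we can join $S$ to $q_i$
of them in the $i$th sum. This gives a symplectic sphere $S_0\subset Y$ of square
$-(m+1)-n=-(c+3)$. With $S_i=\Theta_{i-1}$ for $1\le i\le c-1$, we obtain a
configuration $C=C_{c+1}$. Let $X$ be its rational blowdown, a symplectic
manifold with $\ch=x$ and $c_1^2=c$. A nodal fiber in $E(m)^\circ$ is an immersed
sphere which meets $S_0$ once and misses the other $S_i$. Therefore
$Y\setminus C$ and $X$ are simply connected.

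We have $F\cdot S_0=1$ and $T_i\cdot S_0=q_i$, and all these tori miss
$S_1,\dots,S_{c-1}$. By Lemma~\ref{swY}, each basic class $k$ of $Y$ is
orthogonal to $S_1,\dots,S_{c-1}$ and has $|k\cdot S_0|\le m-1+n=c+1$. The terms
of $\SW_Y$ with $k\cdot S_0=c+1$ add up to a monomial times $(e^T-e^{-T})^\ell$.
Here, if $\ell>0$, $T$ is the common class of the tori with $q_i=0$, which is
nonzero by \eqref{split}. Theorem~\ref{taut} shows that $X$ has exactly $\ell+1$
basic classes up to sign.

These classes have square $c$, and up to sign they differ by multiples of $T$.
So the difference of two basic classes has square $0$ or $4c$. It never has
square $-4$, and the blowup formula shows that $X$ is minimal.

It remains to determine the parity. Unless $c\equiv8x\pmod{16}$, the manifold
$X$ is not spin. So suppose that $c=8m$ and $x\equiv m\pmod 2$. Then $r$ is odd,
so exactly one value occurs an odd number of times among the $q_i$. Put the
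terms with this value first. Then $q_1\equiv n=7m+2\equiv m\pmod2$. Basic classes
are characteristic, so Lemmas~\ref{swY} and~\ref{w} give, in $H_2(Y;\Z_2)$,
\begin{align*}
 w_2(Y)&=(m-1)F+\textstyle\sum_iT_i=(m-1)F+T_1\\
 &=(m-1+q_1)F+R_\gamma=F+R_\gamma=w+R_\beta+R_\gamma.
\end{align*}
Note that $w=S_1+S_3+\dots+S_{c-1}$ is carried by $C$.

Since $c+1$ is odd, $\partial C$ is a $\Z_2$-homology sphere and the rational
ball is $\Z_2$-acyclic. Hence there is an orthogonal decomposition
\[ H_2(Y;\Z_2)=H_2(C;\Z_2)\oplus H_2(X;\Z_2). \]
The class $R_\beta+R_\gamma$ is orthogonal to $C$, so
$w_2(X)=R_\beta+R_\gamma$. By \eqref{split}, $X$ is spin exactly when
$\gamma\equiv\beta\pmod2$. The choice of $\gamma$ was free, and we have proved:

\begin{prop}\label{low}
Theorem~\ref{T} holds for $c\le4x-8$. \qed
\end{prop}

\section{Lagrangian tori and basic classes}\label{tori}

Let $(X,\omega)$ be a minimal symplectic $4$-manifold with $b^+>1$ and canonical
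class $K$. Its spin$^c$ structures are indexed by $A\in H_2(X;\Z)$, with first
Chern class $2A-K$. Call $A$ a \emph{Taubes class} if the corresponding invariant
is nonzero. We use the following results of Taubes \cite{T}. The class $0$ is a
Taubes class. If $A$ is one, then so is $K-A$, and $A^2=K\cdot A$. For generic
tame $J$, the class $A$ is represented by disjoint embedded $J$-holomorphic
curves $C_i$, with multiplicities, such that $K\cdot C_i=g(C_i)-1\ge0$. In
particular $A^2\ge0$, and $\omega\cdot A>0$ unless $A=0$.

Consider a finite set of disjoint Lagrangian tori in a closed symplectic
$4$-manifold, and let $V$ be their span in real homology. The form on
$V^\perp/V$ is nondegenerate, and $[\omega]\in V^\perp$. Call the set
\emph{full} if this form has exactly one positive direction. For example, the
empty set is full when $b^+=1$. The next lemma is Witten's argument for surfaces
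of general type \cite{W}, with the tori in the role of holomorphic $2$-forms.

\begin{lem}\label{one}
If $X$ is minimal, $b^+>1$, $K^2>0$, and $X$ contains a full set of tori, then
$X$ has one basic class up to sign.
\end{lem}

\begin{proof}
By the adjunction inequality, basic classes vanish on tori of square $0$. So a
Taubes class $A$ and its partner $A'=K-A$ lie in $V^\perp$. They are orthogonal
and have nonnegative squares with sum $K^2$. Say $A'^2>0$. The orthogonal
complement of $A'$ in $V^\perp/V$ is negative definite, so $A\in V$. Then
$\omega\cdot A=0$, and $A=0$.
\end{proof}

\begin{lem}\label{sum}
Let $X$ be the symplectic sum of $X_1$ and $X_2$ along surfaces $\Sig_i$ of
square $0$. Suppose that $X_i$ has a full set of tori disjoint from $\Sig_i$.
Then these tori, together with suitable rim tori, form a full set in $X$. The rim
tori can be chosen to miss finitely many given normal disks and parallel copies
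of $\Sig_i$.
\end{lem}

\begin{proof}
In the neck take Lagrangian tori $\gamma\times S^1$ at distinct radii, where
$\gamma$ runs through curves forming a basis of $H_1(\Sig_1)$. The last assertion
is clear. Let $V$ be the span of all the tori, and $V_i$ the span of those in
$X_i$.

A class $a\in V^\perp$ meets $\Sig_1\times S^1$ in a multiple of the meridian.
Cutting and capping with normal disks gives classes $a_i\in V_i^\perp$ with
$a_1\cdot\Sig_1=a_2\cdot\Sig_2$. Doing this on a basis defines a linear map
\[ V^\perp\to V_1^\perp/V_1\oplus V_2^\perp/V_2 \]
which preserves intersection numbers. The target has two positive directions.
The image is orthogonal to the isotropic vector $(\Sig_1,-\Sig_2)$, which is
nonzero because $\Sig_1$ has positive area. The orthogonal complement of such a
vector has only one positive direction.
\end{proof}

\section{Construction 2}

By a \emph{block} we mean a closed symplectic $4$-manifold $B$ with $\ch\ge0$,
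together with a framed symplectic surface $\Sig$ of genus $2$ and square $0$, such
that $B\setminus\Sig$ contains a full set of tori for $B$ and contains no
symplectic $(-1)$-sphere. Put $\pi(B)=\pi_1(B\setminus\Sig)$. Let $\bar\pi(B)$ be
its quotient by the normal closure of the fundamental group of a parallel copy of
$\Sig$.

Write $P\#_\Sig B$ for a sum of two blocks, equipped with a parallel copy of
$\Sig$ taken in $B$. By Usher's theorem and Lemma~\ref{sum} it is a minimal
block. By van Kampen's theorem, $\pi(P\#_\Sig B)$ is generated by the images of
$\pi(P)$ and $\pi(B)$, and for any gluing
\begin{equation}\label{vk}
\pi(P)=1\quad\Longrightarrow\quad\pi(P\#_\Sig B)=\bar\pi(B).
\end{equation}

The manifolds $B_0,\dots,B_4$ below come from the constructions of small exotic
manifolds in \cite{ABBKP,AP}. In particular, $P_1$ and the argument for its
simple connectivity are due to Akhmedov and Park \cite{AP}. We give the details
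because we need the complement of $\Sig$.

Let $Z$ be the product of $S^1$ with $0$-surgery on the trefoil. It is an
aspherical, spin, symplectic torus bundle over a torus, with $b^+=1$. It has a
symplectic fiber $\Phi$ and a symplectic section $\Lambda$, both of square $0$.
The exterior $U$ of $\Phi\cup\Lambda$ is a punctured torus bundle over a
punctured torus, and
\[ \pi_1(U)=\langle a,b,s,t\mid [s,a]=[s,b]=1,\ tat^{-1}=ab^{-1},\
tbt^{-1}=bab^{-1}\rangle. \]
The base point is on the corner torus of $U$. The loops $a,b$ lie on a parallel
copy of $\Phi$, and $s,t$ on a parallel copy of $\Lambda$. In any quotient of
this group,
\begin{equation}\label{kill}
[t,a]=1\quad\Longrightarrow\quad a=b=1.
\end{equation}
In a product $T^2\times D^2$ with coordinates $(u,v,z)$, the \emph{double} of
$T^2$ is the symplectic torus $\{z^2=\epsilon e^{2\pi iu}\}$. Define:

\begin{itemize}
\item[$B_0$:] Sum two copies of $Z$ along $\Lambda_1$ and $\Phi_2$, so that
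$s_1=a_2$ and $t_1=b_2$. Join $\Phi_1$ to $\Lambda_2$ to get $\Sig$.
\item[$B_1$:] In $Z$ take $\Lambda$ and the double of $\Phi$. Smooth one
intersection point and blow up the other.
\item[$B_2$:] In $Z$ smooth $\Lambda\cup\Phi$, and blow up two of its points.
\item[$B_3$:] In $T^2\times S^2$ take a sphere factor, a torus factor and a
disjoint double. Blow up one intersection of the sphere with the double, smooth
the other two intersections, and blow up two more points of the surface.
\item[$B_4$:] In $T^2\times S^2$ smooth the union of a sphere factor and two torus
factors, and blow up four of its points.
\end{itemize}

\begin{lem}
Each $B_j$ is a block with $\ch=0$, $\sigma=-j$ and $\bar\pi(B_j)=1$.
\end{lem}

\begin{proof}
The exterior of $\Sig$ in $B_0$ is $U_1\cup U_2$, and a parallel copy of $\Sig$
has standard generators $(a_1,b_1,s_2,t_2)$. Killing these kills $a_2=s_1$ and
$b_2=t_1$ by \eqref{kill}, so $\bar\pi(B_0)=1$. The group $H_1(B_0)$ is generated
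by $s_2,t_2$, we have $e(B_0)=0$, and $\Sig,\Lambda_1$ span a hyperbolic plane.
Hence $H_1(B_0)=\Z^2$, and this plane is all of $H_2(B_0)$. So $B_0$ is spin with
$b^+=1$.

The other $B_j$ also have $b^+=1$. In $B_1$, frame $\Sig$ so that its parallel
copy carries $s,t$. Killing these kills $a,b$ and the meridian $[a,b]$. Since
$a,b,s,t$ generate $\pi_1(Z)$, we get $\bar\pi(B_1)=1$. For $j\ge2$, an
exceptional sphere meets $\Sig$ once, so $\pi(B_j)=\pi_1(B_j)$, and $\pi_1(\Sig)$
maps onto this group.

A symplectic $(-1)$-sphere represents a spherical class with $E^2=K\cdot E=-1$.
This is an exceptional class $E_i$ or, for $j=3,4$, a class $[S^2]-E_i$. Each of
these has positive intersection with $\Sig$.
\end{proof}

\begin{lem}
For $j=1,6,11$ there is a block $P_j$ with $\ch=1$, $\sigma=-j$ and $\pi(P_j)=1$
which has a class of odd square in the complement of $\Sig$. There is a spin
block $Q$ with $\ch=2$, $\sigma=-16$ and $\pi(Q)=1$.
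\end{lem}

\begin{proof}
We claim that a parallel copy of $\Sig\subset B_1$ has standard generators
$(s,t,y,y')$, where the image of $y'$ in $\pi(B_1)$ lies in $\langle a,b\rangle$.
In $\Phi\times D^2$ let $\Lambda=\{u=v=0\}$, and perform the smoothing and the
blowup within $|u|<\eta$. Take the base point to be $(\eta,0,z_0)$ with
$z_0\in\partial D^2$. Consider the arc on $\Sig$ that follows $\Lambda$ and
passes through the smoothing onto the double. It can be pushed off $\Sig$ to an
arc $\delta\subset\{(\eta,0)\}\times D^2$. Let $y'$ be a pushoff of a $v$-circle
of the double, joined to the base point by $\delta$. The set $\Sig\cap\{u=\eta\}$
consists of two $v$-circles, so rotating $\delta$ in the $v$-direction sweeps out
an annulus disjoint from $\Sig$. This annulus moves $y'$ into the punctured fiber
over $z_0$. Any lifts of standard generators to $\Sig\times S^1$ determine a
framing, and the claim follows.

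Let $P_1=B_0\#_\Sig B_1$, where $(a_1,b_1,s_2,t_2)$ is identified with
$(s,t,y,y')$. Then $a_1=s$ commutes with $t_2=y'$. It also commutes with
$s_1=a_2$, hence with $t_2a_2t_2^{-1}=a_2b_2^{-1}$, and hence with $b_2=t_1$. By
\eqref{kill}, $a_1=b_1=1$, that is, $s=t=1$. This kills $\pi(B_1)$, as we saw
above, and then $\pi(B_0)$.

Let $P_6=B_2\#_\Sig B_4$, glued handle to handle. Each handle of $\Sig$
generates $\pi(B_4)=\Z^2$. So $[t,a]=1$, whence $a=b=1$, and then $s=t=1$.

For $P_{11}$, take a del Pezzo surface of degree $1$, with canonical class $K_0$,
and blow up four points of a smooth curve in $|-2K_0|$. An exceptional curve
meets $\Sig$ once, so $\pi(P_{11})=1$. The class $K+\Sig=-K_0$ is nef and the
class of a symplectic $(-1)$-sphere is effective, so every such sphere meets
$\Sig$.

The classes $E-2\Phi$ in $B_1$, $E_1-\Phi$ in $B_2$, and $K_0+2E_1$ in $P_{11}$
have odd square and are orthogonal to $\Sig$.

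Let $Q$ be a spin sum of $E(2)$ and $Z$ along $F$ and $\Lambda$. It is simply
connected by \eqref{kill}. Join a section of $E(2)$ to $\Phi$, and smooth the
union of this torus with a regular fiber to get $\Sig$ (cf.\ \cite{FSone}). A
nodal fiber meets $\Sig$ once, so $\pi(Q)=1$. As $Q$ is a sum of $E(1)$, $E(1)$
and $Z$, Lemma~\ref{sum} gives a full set of tori missing $\Sig$.
\end{proof}

Now let $x\ge2$ and $4x-7\le c<8x$. Then $1\le8x-c\le11+4(x-1)$, so we can write
\[ 8x-c=j_0+j_1+\dots+j_{x-1},\qquad j_0\in\{1,6,11\},\quad
0\le j_1,\dots,j_{x-1}\le4. \]
The sum $P_{j_0}\#_\Sig B_{j_1}\#_\Sig\cdots\#_\Sig B_{j_{x-1}}$ has $\ch=x$,
$c_1^2=c$, and an odd class disjoint from $\Sig$. If $8x-c=16j$, then
$x\ge4j-1\ge3j$. A spin sum of $j$ copies of $Q$ and $x-3j+1$ copies of $B_0$
then has the same $\ch$ and $c_1^2$. From \eqref{vk} and Lemma~\ref{one} we
obtain:

\begin{prop}\label{mid}
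For $x\ge2$ and $4x-7\le c<8x$ there is a minimal block with $\ch=x$, $c_1^2=c$,
$\pi=1$ and an odd class disjoint from $\Sig$. If $c\equiv8x\pmod{16}$, there is
also a spin block with $\ch=x$, $c_1^2=c$ and $\pi=1$. Each has one basic class
up to sign. \qed
\end{prop}

Together with Proposition~\ref{low}, this proves Theorem~\ref{T} for $c<8x$.

\section{Other fundamental groups}\label{groups}

After adding copies of generators, we may present $G$ so that no relator is empty
or involves a generator twice. The relators are then represented by nonseparating
simple closed curves on the boundary of a handlebody. Add the meridians of the
handlebody, and delete a disk from its boundary. We get a surface $H$ with
nonseparating curves $\gamma_1,\dots,\gamma_k$, where we may assume $k\ge2$, such
that killing the $\gamma_i$ turns $\pi_1(H)$ into $G$ and kills $\partial H$.

We use the rotation trick of Baldridge and Kirk \cite{BK}. Insert copies
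$H_1,\dots,H_k$ of $H$ symmetrically around the equator of a sphere, to get a
closed surface $\widehat H$. Let $\phi_1$ be the rotation that permutes the $H_i$
cyclically, adjusted to be the identity near the north pole $o$. Let $\phi_2$ be
the product over $i$ of the Dehn twist along the copy of $\gamma_i$ in $H_i$. Let
$M_1,M_2$ be the mapping tori.

The symplectic manifold $S^1\times M_i$ has $b^+=b_1(M_i)$. Take curves $\gamma$
forming a basis of $H_1(\widehat H)$, missing $o$ and placed in distinct fibers
of $M_i$. The Lagrangian tori $S^1\times\gamma$ span a space of dimension
$b_1(M_i)-1$, so they form a full set. Let $B_G$ be the sum of $S^1\times M_1$ and
$S^1\times M_2$ along $\widehat H$. It is an aspherical surface bundle of
signature $0$ over a surface of genus $2$, and the section $\Sig$ through $o$
makes it a block.

The group $\bar\pi(B_G)$ is the quotient of $\pi_1(\widehat H\setminus o)$ by the
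relations $\phi_i(g)=g$. The relations from $\phi_2$ amount to killing $\gamma_i$
in $H_i$ for each $i$. Those from $\phi_1$ then kill every $\gamma_j$ in every
$H_i$, hence each $\partial H_i$ and the loop around $o$, and they identify the
resulting copies of $G$. Thus $\bar\pi(B_G)=G$, and the meridian of $\Sig$ is
trivial in it. Summing the blocks of Proposition~\ref{mid} with $B_G$ and using
\eqref{vk} gives:

\begin{lem}\label{BG}
For each $j\ge1$ and all sufficiently large $y$ there is a minimal block $B(j,y)$
with $\sigma=-j$, $\ch=y$, $\pi=G$ and an odd class disjoint from $\Sig$. The
boundary of a tubular neighborhood of $\Sig$ maps trivially to $G$. \qed
\end{lem}

To approach the half-Noether line we use the manifolds of \cite[\S\S2--3]{FPS}.
For each even $n\ge4$ these provide a simply connected manifold $X_n$ with
$\ch=n$, $c_1^2=n-3$ and one basic class up to sign, so $X_n$ is minimal. It is
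the sum of two rational surfaces along curves which meet the fibers of the two
rulings in two and in three points. Join three fibers on the first side to two
fibers on the second, each of the former meeting each of the latter. This gives a
symplectic surface of genus $2$ and square $0$. By Lemma~\ref{sum} it makes $X_n$
a block, of signature $-7n-3$.

Suppose that $x+N_G\le c<8x$. If $8x-c\le31$, take $B(8x-c,x)$, noting that
$x>N_G/7$. Otherwise write $8x-c=7n+3+j$ with $n\ge4$ even and $1\le j\le14$, and
take
\[ X_n\#_\Sig B(j,\,x-n-1). \]
Here $x-n>N_G/7$. So the required blocks exist once $N_G$ is large. In both cases
the fundamental group is $G$, and Lemma~\ref{one} applies. This proves
Theorem~\ref{TG} for $c<8x$.

\section{Construction 3}

The Cartwright--Steger surface is a ball quotient with $e=3\sigma=3$. Its
Albanese map is a fibration of genus $19$ over an elliptic curve, with reduced
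nodal fibers \cite{CKY,KY}. (Its cyclic covers are applied to geography in
\cite{V}.) Its lattice is arithmetic of simple type, so by \cite{ST} the preimage
of the lattice in the double cover of $\mathrm{PU}(2,1)$ is residually finite. A
subgroup of finite index therefore lifts to this double cover, which means that a
finite cover $M$ of the surface is spin. The Albanese fibers are reduced, so the
Stein factorization of the induced map on $M$ is unramified over the elliptic
curve. Thus $M$ is a spin Lefschetz fibration over a torus with
$e(M)=3\sigma(M)>0$. Its fiber, which we now call $F$, has odd genus $g\ge19$.

The spin structure gives a quadratic form $\mathfrak q$ on $H_1(F;\Z_2)$ which is
invariant under the monodromy. Call a simple closed curve \emph{admissible} if
$\mathfrak q=1$ on it. A Lefschetz fibration over a disk has a spin structure
inducing $\mathfrak q$ exactly when all its vanishing cycles are admissible
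\cite{Sti}.

\begin{lem}\label{cap}
Every mapping class of $F$ that preserves $\mathfrak q$ is a product of positive
Dehn twists along admissible curves which normally generate $\pi_1(F)$.
\end{lem}

\begin{proof}
The stabilizer of $\mathfrak q$ is generated by the admissible twists, and these
are conjugate in it \cite{H}. We show that some nonempty product of positive
admissible twists is trivial.

Let $\Gamma$ be a curve of genus $h\in\{0,1\}$, and put $d=g+1-2h$. In
$\Gamma\times\mathbb{CP}^1$ take a Lefschetz pencil in the class
$2[\Gamma]+d[\mathbb{CP}^1]$, and blow up its $4d$ base points. The fiber $F'$
has genus $g$, and it is characteristic because $K+F'=(g-1)[\mathbb{CP}^1]$. So
its complement is spin. By Rokhlin's congruence \cite{FK}, the induced quadratic
form has Arf invariant $4d/8=(g+1)/2-h$ modulo $2$. For one of the two values of
$h$ this form is equivalent to $\mathfrak q$, and the monodromy of the pencil is
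the desired relation.

It follows that the inverse of each admissible twist is a positive product, and
that any admissible twist can be made to appear in a factorization. Finally,
choose standard curves $a_1,b_1,\dots,a_g,b_g$ with $a_1,b_1$ admissible. Each of
the others is admissible or has an admissible band sum with $a_1$. So finitely
many admissible curves normally generate $\pi_1(F)$.
\end{proof}

Cut $M$ open over a nonseparating circle in the base, and stack $n$ copies of the
result. Close the two ends with fibrations over disks given by Lemma~\ref{cap},
chosen independently of $n$. This is a Lefschetz fibration over $S^2$ in which
the exterior of a fiber is spin. Its untwisted fiber sum $L_n$ with itself is
spin, since the two spin structures on $F\times S^1$ agree. The complement
$L_n\setminus F$ is simply connected. We may assume that each singular fiber has
one node, and then all fibers are irreducible. By additivity of $e$ and $\sigma$,
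\begin{equation}\label{L}
\sigma(L_n)=\sigma(L_1)+2(n-1)\sigma(M),\qquad \ch(L_n)-\sigma(L_n)=\kappa,
\end{equation}
where $\kappa$ is independent of $n$.

Let $B$ be a minimal block with $b^+>1$ and $K_B^2>0$. Choose a map
$\vartheta\colon\Sig\to S^1$ which is onto on fundamental groups. The surface
$\{z^{g-1}=\epsilon\vartheta\}\subset\Sig\times D^2$ is connected and symplectic,
of genus $g$ and square $0$, and it misses the full set of tori. Identify it with
$F$, and let $X$ be a symplectic sum of $L=L_n$ and $B$ along $F$. By Usher's
theorem $X$ is minimal. We have no full set of tori in $L$, but the one in $B$ is
enough.

\begin{lem}\label{deg}
The manifold $X$ has one basic class up to sign.
\end{lem}

\begin{proof}
Give $L$ a symplectic form and a tame almost complex structure for which the
fibers are holomorphic, both of them products near $F$ \cite[\S10.2]{GS}. On $B$
choose a tame almost complex structure which is a product near $F$, with the same
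complex structure on $F$, and is generic elsewhere.

Let $C$ be an irreducible holomorphic curve in $B$ that is not a parallel copy of
$F$. It leaves the product neighborhood, so its index is nonnegative. With the
adjunction inequality this gives $C^2\ge K_B\cdot C$. The class $K_B$ is
represented by a holomorphic curve. So $K_B\cdot C<0$ would force $C^2<0$, and
$C$ would be an exceptional sphere. Hence $C^2\ge K_B\cdot C\ge0$. By positivity
of intersections, every sum $D$ of such curves satisfies
\begin{equation}\label{gen}
D^2\ge K_B\cdot D\ge0.
\end{equation}

The sum $X$ is the general fiber of a family $\mathcal X$ over a disk, with
central fiber $L\cup_FB$ \cite[\S2]{IP}. Near $F$ this family is the map
$F\times\{(z,z')\}\to\mathbb C$ given by $\lambda=zz'$, and elsewhere it is a
product. Our almost complex structures define one on $\mathcal X$ for which the
fibers are holomorphic. It is tamed near the central fiber: take the product form
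near $F$, cut off a primitive of its $z'$-term on the side of $L$ and of its
$z$-term on the side of $B$, and add the area form of the $\lambda$-disk.

Let $A$ be a Taubes class of $X$. Replacing $A$ by $K_X-A$ if necessary, assume
that $A\cdot F\le g-1$. In each smooth fiber, $A$ is represented by holomorphic
curves whose components have genus at most $1+K_X\cdot A$. By Gromov compactness,
$A$ is homologous in $\mathcal X$ to a holomorphic cycle $D+D'$ in the central
fiber. Here $D\subset B$ is as in \eqref{gen}, and $D'$ consists of curves in $L$
and parallel copies of $F$. Intersecting with the full set of tori in $B$, whose
span we call $V$, and with parallel copies of $F$ on the two sides, gives
\[ D\in V^\perp,\qquad D\cdot F=D'\cdot F=A\cdot F. \]

Put $\mu=(A\cdot F)/(2g-2)$, so that $0\le\mu\le\frac12$. The class $D-\mu K_B$
is orthogonal to the nonzero isotropic vector $F$ of $V^\perp/V$. Therefore, by
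\eqref{gen},
\[ 0\ge(D-\mu K_B)^2\ge(1-2\mu)\,K_B\cdot D+\mu^2K_B^2\ge0. \]
This forces $\mu=0$ and $D^2=K_B\cdot D=0$. As $K_B^2>0$, it follows that
$D\in V$. So $D$ has area zero and is empty.

Since $D'\cdot F=0$, the cycle $D'$ consists of fibers, say $k$ of them. The
kernel of $H_2(X)\to H_2(\mathcal X)$ is generated by rim tori, so $A-kF$ is a
combination of rim tori. Thus $0=A^2=K_X\cdot A=k(2g-2)$. Hence $k=0$, the class
$A$ has area zero, and $A=0$.
\end{proof}

Now suppose that $c\ge8x$. Choose the least $n$ with $\sigma(L_n)>c-8x$, and put
$j=\sigma(L_n)-(c-8x)$. By \eqref{L}, $j$ lies in a fixed finite set of positive
integers. The sum of $L_n$ and $B(j,y)$ has signature $c-8x$, fundamental group
$G$, and
\[ 9\ch-c_1^2=\ch-\sigma=\kappa+y+j+g-1. \]
If $9x-c$ is large enough, we can solve for a value of $y$ for which
Lemmas~\ref{BG} and~\ref{deg} apply. This completes the proof of
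Theorem~\ref{TG}.

These sums have a class of odd square, so $G=1$ gives the remaining nonspin cases
of Theorem~\ref{T}. If $c\equiv8x\pmod{16}$, then $16$ divides $j$. We may then
replace $B(j,y)$ by a spin block from Proposition~\ref{mid} and take a spin sum.
This completes the proof of Theorem~\ref{T}.

Theorem~\ref{T} leaves open the points of nonnegative signature within distance
$N$ of the line $c_1^2=9\ch$, and we have not estimated $N$. It also prescribes
only the parity of the basic class. It would be interesting to know which higher
divisibilities of this class occur on the half-Noether line.

\end{document}
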